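\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Spec}{\mathscr{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\wired}{\mathrm{wired}}

\title{A short proof of the sharp phase transition\\ for the continuum Widom-Rowlinson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continuum Widom-Rowlinson model, the energy of a configuration is the volume covered by the unit balls around its points. Dereudre and Houdebert proved that its percolation transition is sharp for every inverse temperature and every connection radius: connection probabilities decay exponentially below the critical activity, and the percolation probability grows at least linearly above it. We give a simpler proof. It rests on one inequality on the torus, which bounds the derivative of a connection probability from below by means of the size-biased cluster. Each half of the theorem follows by integrating this inequality once. We also give a short proof of their second theorem, the uniqueness of the Gibbs measure below the percolation threshold of the unit balls.
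\end{abstract}

\section{Introduction}

In the continuum Widom-Rowlinson model, also called the area-interaction model, a finite configuration $\omega\subset\R^d$ has energy
\[
H(\omega)=\text{Volume}\Big(\bigcup_{x\in\omega}B_1(x)\Big),
\]
and receives the weight $z^{\#\omega}e^{-\beta H(\omega)}$ relative to the unit Poisson process. Here $z>0$ is the activity and $\beta\ge0$ the inverse temperature. Overlapping balls save energy, so the points attract each other. When $z=\beta$ is large, this attraction produces several infinite-volume Gibbs measures \cite{WR,Ruelle,CCK}.

Dereudre and Houdebert \cite{DH} proved two theorems about this model. The first says that percolation of the balls of radius $r$ around the points has a sharp transition in $z$, for all $\beta\geq0$ and $r>0$. The second says that the Gibbs measure is unique below the threshold for $r=1$. We reprove both.

The proof of sharpness in \cite{DH} follows the scheme of Duminil-Copin, Raoufi and Tassion \cite{DRT} and has three stages. First, the OSSS inequality \cite{OSSS} is established for the point process, through a dependent thinning of marked Poisson processes. Next it is applied to $n$ exploration algorithms, whose revealments are estimated in nested wired boxes. This gives a system of inequalities $\theta_n'\ge cn\theta_n/\sum_{k<n}\theta_k$ for the probabilities $\theta_n$ of connection to distance $n$. Finally, a lemma of \cite{DRT} extracts the two conclusions from this system. The same scheme underlies recent work on other dependent models \cite{HM,PV}. Hutchcroft's variant for the random-cluster model \cite{Hut} replaces the $n$ algorithms by an exploration from a ghost field, and leads to a similar system. The short proofs of \cite{DT,Van} use properties special to Bernoulli percolation or to the Ising model.

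We work on a torus. Let $\mu$ be the periodic measure, $A_n$ the event of connection to distance $n$, and $X$ the volume of the set of locations that can be reached from the origin. We show that
\begin{equation}\label{eq:intro}
\frac{d}{dz}\big(z\,\mu(A_n)\big)\ \ge\ \frac{\mu(X\1_{A_n})}{\mu(X)} .
\end{equation}
If $\mu(X)$ stays bounded as the torus grows, the right-hand side is at least $cn\,\mu(A_n)$, which gives exponential decay. If $\mu(X)$ diverges, the right-hand side is eventually at least a constant independent of $n$, which gives the linear bound. Each $n$ is treated on its own, so there is no system of inequalities to analyse.

The other two stages shrink as well. To get \eqref{eq:intro} we explore a single cluster and integrate over its starting point. The revealment then integrates exactly to $\mu(X)$, and needs no estimate. Moreover, \eqref{eq:intro} no longer refers to any algorithm. It can therefore be proved for a finite lattice gas and carried to the continuum by Riemann sums, without any thinning construction.

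Several ideas are borrowed. The resampling in the proof of Lemma \ref{lem:cov} is the argument of \cite{OSSS}, as adapted to monotonic measures in \cite{DRT}. It is the part of the earlier scheme that we keep, and we give it in full. The closest earlier work is \cite{Hut}, where this argument is applied to two different functions; Lemma \ref{lem:cov} can be viewed as the ghost exploration of \cite{Hut} in the limit of vanishing ghost intensity. Separating the two phases by the finiteness of the mean cluster size is classical, see \cite{AB}. Our contribution is the observation that, on a torus, this limiting inequality alone gives the whole theorem. To compare boundary conditions we use a pressure argument in the manner of \cite{LML}. For uniqueness we replace the disagreement coupling of \cite{DH} by a conditioning argument familiar from the random-cluster model \cite{ACCN,Gri}.

Section \ref{sec:prelim} introduces the model and states the classical facts we use. Section \ref{sec:results} states the two theorems, which are proved in Sections \ref{sec:perco} and \ref{sec:unique}. Two routine lemmas are proved in the annex, Section \ref{sec:annex}. No result of \cite{DH} and no earlier sharpness theorem is used.

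\section{Preliminaries}\label{sec:prelim}

\subsection{Space and Poisson point processes}

Let $d\ge2$. A configuration is a locally finite set $\omega\subset\R^d$. We write $N(\omega)$ for its number of points, $\omega_\Lambda=\omega\cap\Lambda$, and $B_r(\omega)$ for the union of the closed balls of radius $r$ centred in $\omega$. Lebesgue measure is denoted by $|\cdot|$, the volume of the unit ball of $\R^k$ by $v_k$, and $\Lambda_n=(-n,n]^d$ for real $n>0$.

Let $\pi^z$ be the law of the Poisson process of intensity $z$, let $\pi^z_\Lambda$ be its restriction to $\Lambda$, and put $\pi_\Lambda=\pi^1_\Lambda$. The expectation of $f$ under a measure $\mu$ is written $\mu(f)$.

\subsection{Area-interaction measures}

The parameter $\beta\ge0$ is fixed and mostly left out of the notation. For a bounded Borel set $\Lambda$ and a configuration $\xi\subset\Lambda^c$, define the probability measure
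\[
\Spec^z_{\Lambda,\xi}(d\omega)\ \propto\ z^{N(\omega)}e^{-\beta|B_1(\omega)\setminus B_1(\xi)|}\,\pi_\Lambda(d\omega).
\]
A probability measure $P$ on configurations is an \emph{area-interaction measure}, written $P\in\G_{z,\beta}$, if for every such $\Lambda$ the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\xi$ is $\Spec^z_{\Lambda,\xi}$. We write $P_\Lambda$ for the law of $\omega_\Lambda$ under $P$.

It follows from the definition that $\G_{z,\beta}$ is stable under translations, and under conditioning on a tail event of positive probability. We also use two classical facts \cite{WR,CCK,GHM}. The set $\G_{z,\beta}$ is not empty. For $z,\beta>0$, exchanging the colours in the two-colour representation of the model gives a bijection between $\G_{z,\beta}$ and $\G_{\beta,z}$. This \emph{duality} serves only for the last sentence of Theorem \ref{thm:unique}.

\subsection{Stochastic domination}

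A function $f$ is \emph{increasing} if $f(\omega)\le f(\omega')$ whenever $\omega\subset\omega'$. We write $Q\preceq Q'$ if $Q(f)\le Q'(f)$ for all integrable increasing $f$. If $Q$ has a positive density $q$ with respect to $\pi_\Lambda$, its \emph{Papangelou intensity} is $\gamma(x,\omega)=q(\omega\cup\{x\})/q(\omega)$.

\begin{proposition}[{\cite[Theorem 1.1]{GK}}]\label{prop:GK}
Let $Q,Q'$ have positive densities with respect to $\pi_\Lambda$ and Papangelou intensities $\gamma,\gamma'$. If $\gamma(x,\omega)\le\gamma'(x,\omega')$ whenever $\omega\subset\omega'$ and $x\notin\omega'$, then $Q\preceq Q'$.
\end{proposition}

The Papangelou intensity of $\Spec^z_{\Lambda,\xi}$ is $z\exp(-\beta|B_1(x)\setminus B_1(\omega\cup\xi)|)$. Applying the proposition and averaging over $\xi$, we get for every $P\in\G_{z,\beta}$
\begin{equation}\label{eq:poisson}
\pi_\Lambda^{ze^{-\beta v_d}}\preceq\Spec^z_{\Lambda,\emptyset}\preceq P_\Lambda\preceq\pi^z_\Lambda .
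\end{equation}
On a finite set we use the FKG theorem in the following form.

\begin{proposition}[{\cite[Theorem 2.24]{Gri}}]\label{prop:FKG}
Let $\nu$ be a strictly positive probability measure on the subsets of a finite set $V$, such that $\nu(\omega\cup\omega')\nu(\omega\cap\omega')\ge\nu(\omega)\nu(\omega')$ for all $\omega,\omega'$. Let $f,g$ be increasing. Then $\Cov_\nu(f,g)\ge0$, and for each $S\subset V$ the function $\xi\mapsto\nu(f\mid\omega_S=\xi)$ is increasing.
\end{proposition}

\subsection{Free, periodic and wired measures}

For an integer $L\ge2$ and $\omega\subset\Lambda_L$, put
\[
H_\free(\omega)=|B_1(\omega)|,\quad
H_\per(\omega)=|B_1(\omega+2L\Z^d)\cap\Lambda_L|,\quad
H_\wired(\omega)=|B_1(\omega)\cap\Lambda_{L-1}|.
\]
For $b\in\{\free,\per,\wired\}$, define the probability measure
\[
\mu^z_{L,b}(d\omega)=\frac1{Z^z_{L,b}}\,z^{N(\omega)}e^{-\beta H_b(\omega)}\,\pi_{\Lambda_L}(d\omega).
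\]
We abbreviate $\mu^z_L=\mu^z_{L,\per}$. We identify $\Lambda_L$ with the torus $\T=\R^d/2L\Z^d$, whose translations preserve $\mu^z_L$.

Adding a point $x$ raises the three energies by
\[
|B_1(x)\setminus B_1(\omega)|\ \ge\ |B_1(x)\setminus B_1(\omega+2L\Z^d)|\ \ge\ |(B_1(x)\cap\Lambda_{L-1})\setminus B_1(\omega)|
\]
respectively. These increments lie in $[0,v_d]$ and decrease with $\omega$. Both inequalities remain true if $\omega+2L\Z^d$ is replaced by $\omega\cup\xi$ with $\xi\subset\Lambda_L^c$. By Proposition \ref{prop:GK}, the three measures are therefore stochastically increasing in $z$, and for $P\in\G_{z,\beta}$,
\begin{equation}\label{eq:sandwich}
\mu^z_{L,\free}\preceq\mu^z_L\preceq\mu^z_{L,\wired},\qquad
\mu^z_{L,\free}\preceq P_{\Lambda_L}\preceq\mu^z_{L,\wired}.
\end{equation}
The next lemma, proved in the annex, says that any increase of the activity outweighs the boundary condition.

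\begin{lemma}\label{lem:compare}
Let $A$ be an increasing event that depends only on the points in a bounded set. Let $0<z<z'$, $P\in\G_{z,\beta}$ and $P'\in\G_{z',\beta}$. Then
\[
P(A)\le\liminf_{L\to\infty}\mu_L^{z'}(A)
\qquad\text{and}\qquad
\limsup_{L\to\infty}\mu^z_L(A)\le P'(A).
\]
\end{lemma}

\subsection{Percolation}

Fix $r>0$. A configuration \emph{$r$-percolates} if $B_r(\omega)$ has an unbounded connected component. This is a tail event. Let
\[
A_n=\{0\leftrightarrow\partial\Lambda_n\}
\]
be the event that $B_r(\omega)$ contains a path from $0$ to $\partial\Lambda_n$. It is increasing and depends only on the points in $\Lambda_{n+r+1}$. As $n\to\infty$, it decreases to the event $\{0\leftrightarrow\infty\}$ that $0$ lies in an unbounded component.

About the Poisson case we need only that $\pi^z(0\leftrightarrow\infty)$ is zero for small $z$ and positive for large $z$ \cite[Chapter 3]{MR}.

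\section{Results}\label{sec:results}

\subsection{Sharp phase transition of percolation}

\begin{theorem}\label{thm:sharp}
Let $\beta\ge0$ and $r>0$. There exists $z_c=z_c(\beta,r)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item For every $z<z_c$ there is $\alpha_1=\alpha_1(z,\beta,d,r)>0$ such that, for all $P\in\G_{z,\beta}$ and all $n$,
\[
P(0\leftrightarrow\partial\Lambda_n)\le e^{-\alpha_1n}.
\]
Moreover, $P$-almost surely the configuration does not $r$-percolate.
\item There is $c=c(\beta,d,r)>0$ such that, for all $z>z_c$ and all $P\in\G_{z,\beta}$,
\[
P(0\leftrightarrow\infty)\ge c\,\frac{z-z_c}{z}.
\]
Moreover, $P$-almost surely the configuration $r$-percolates.
\end{enumerate}
\end{theorem}

The almost sure statements identify $z_c$ with the threshold $\widetilde z_c^{\,a}(\beta,r)$ of \cite{DH}. For $z_c<z\le2z_c$, the second item gives the lower bound $\alpha_2(z-z_c)$ with $\alpha_2=c/(2z_c)$. Thus Theorem \ref{thm:sharp} contains \cite[Theorem 1]{DH}.

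\subsection{Uniqueness of the Gibbs measure}

The second result is \cite[Theorem 2]{DH}.

\begin{theorem}\label{thm:unique}
If $z<z_c(\beta,1)$, then $\G_{z,\beta}$ has exactly one element. The same holds if $\beta<z_c(z,1)$.
\end{theorem}

To locate the liquid-gas transition at low temperature, Dereudre and Houdebert combine this theorem with the identity $z_c(\beta,1)=\beta$ for large $\beta$. That identity has a separate proof, which we do not revisit.

\section{Proofs related to percolation}\label{sec:perco}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\omega\subset\T$ be a configuration and $x\in\T$. Define $K_x(\omega)$ as the set of $y\in\T$ for which there is a sequence $x=x_0,x_1,\dots,x_k=y$ with $x_1,\dots,x_{k-1}\in\omega$ and with consecutive terms at torus distance at most $2r$. The endpoints need not belong to $\omega$. By reversing the sequence,
\begin{equation}\label{eq:sym}
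y\in K_x\iff x\in K_y .
\end{equation}
Put
\[
X=|K_0|,\qquad \chi_L(z)=\mu^z_L(X),\qquad\theta_{n,L}(z)=\mu^z_L(A_n).
\]
The function $X$ is positive, increasing and at most $|\T|$. So $\chi_L$ is finite and non-decreasing in $z$. Let $\widehat\mu^z_L$ be the \emph{size-biased} measure, with density $X/\chi_L(z)$ with respect to $\mu^z_L$. Inequality \eqref{eq:intro} reads as follows.

\begin{proposition}\label{prop:key}
For all $n$, $L$ and $z>0$,
\[
\frac{d}{dz}\big(z\,\theta_{n,L}(z)\big)\ge\widehat\mu^z_L(A_n).
\]
\end{proposition}

We first deduce the theorem. Define
\[
z_c=\sup\Big\{z>0:\ \sup_L\chi_L(z)<\infty\Big\}\in[0,\infty],
\]
with $\sup\emptyset=0$. In what follows $L>n+2r$.

\paragraph{Below $z_c$.}
On $A_n$, take a path in $B_r(\omega)$ from $0$ to its first point on $\partial\Lambda_n$. Its $r$-neighbourhood is contained in $K_0$. One coordinate of the path sweeps an interval of length $n$, and each corresponding slice of the neighbourhood contains a $(d-1)$-dimensional ball of radius $r$. Hence $X\ge v_{d-1}r^{d-1}n$ on $A_n$.

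Let $z<z_1<z_2<z_c$ and $a=v_{d-1}r^{d-1}/\sup_L\chi_L(z_2)>0$. For $s\le z_2$, Proposition \ref{prop:key} gives
\[
\frac{d}{ds}\big(s\,\theta_{n,L}(s)\big)\ge an\,\theta_{n,L}(s).
\]
So $s^{1-an}\theta_{n,L}(s)$ is non-decreasing on $(0,z_2]$, and $\theta_{n,L}(z_1)\le(z_1/z_2)^{an-1}$. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:sub}
P(A_n)\le(z_1/z_2)^{an-1}\qquad\text{for all }P\in\G_{z,\beta}.
\end{equation}

\paragraph{Above $z_c$.}
Consider the increasing event $D=\{B_r(0)\subset B_r(\omega)\}$, and put $\kappa(s)=\pi^{se^{-\beta v_d}}(D)$. This is a positive non-decreasing function of $s>0$. Since $X$ is increasing, the Papangelou intensity of $\widehat\mu^s_L$ is at least $se^{-\beta v_d}$. Hence $\widehat\mu^s_L(D)\ge\kappa(s)$ by Proposition \ref{prop:GK}. On $D\setminus A_n$, the component of $0$ in $B_r(\omega)$ contains $B_r(0)$ and lies inside $\Lambda_n$, so that $K_0\subset\Lambda_{n+r}$.

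Let $z_c<z_1<z_2<z$. For $s\ge z_1$, Proposition \ref{prop:key} gives
\[
\frac{d}{ds}\big(s\,\theta_{n,L}(s)\big)
\ge\widehat\mu^s_L(D)-\widehat\mu^s_L(D\setminus A_n)
\ge\kappa(z_1)-\frac{|\Lambda_{n+r}|}{\chi_L(z_1)} .
\]
We integrate over $[z_1,z_2]$ and let $L\to\infty$ along a sequence for which $\chi_L(z_1)\to\infty$. Lemma \ref{lem:compare} then yields $P(A_n)\ge\kappa(z_1)(z_2-z_1)/z_2$ for all $P\in\G_{z,\beta}$. Letting $n\to\infty$ and $z_2\uparrow z$, we obtain
\begin{equation}\label{eq:super}
P(0\leftrightarrow\infty)\ge\kappa(z_1)\,\frac{z-z_1}{z}\qquad\text{for all }P\in\G_{z,\beta}.
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:poisson}, $P(0\leftrightarrow\infty)$ is zero for small $z$ and positive for large $z$. So \eqref{eq:super} forces $z_c>0$, and \eqref{eq:sub} forces $z_c<\infty$.

Again by \eqref{eq:poisson}, $P(A_n)\le P(0\in B_r(\omega))\le1-e^{-zv_dr^d}$. Using this for small $n$ and \eqref{eq:sub} for large $n$ gives the bound in the first item. Letting $z_1\downarrow z_c$ in \eqref{eq:super} gives the bound in the second, with $c=\kappa(z_c)$.

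If $z<z_c$, the first bound applies to all translates of $P$. So almost surely no rational point lies in an unbounded component, and there is no such component. If $z>z_c$ and non-percolation had positive probability, conditioning on it would give an element of $\G_{z,\beta}$ violating \eqref{eq:super}. \qed

\subsection{Proof of Proposition \ref{prop:key}}

Fix $L$ and $z$. For an integer $m\ge1$, let $\varepsilon=2L/m$ and let $V=\varepsilon\Z^d/2L\Z^d\subset\T$, a grid of $M=m^d$ sites. Define a probability measure on the subsets of $V$ by
\[
\nu(\omega)\ \propto\ (z\varepsilon^d)^{N(\omega)}e^{-\beta H_\per(\omega)}.
\]
It is invariant under the translations of $V$. The region covered by $\omega\cup\omega'$ is the union of the regions covered by $\omega$ and $\omega'$, and the region covered by $\omega\cap\omega'$ lies in their intersection. Hence
\[
H_\per(\omega\cup\omega')+H_\per(\omega\cap\omega')\le H_\per(\omega)+H_\per(\omega'),
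\]
and Proposition \ref{prop:FKG} applies to $\nu$.

\begin{lemma}\label{lem:cov}
For every increasing function $f$,
\[
\Cov_\nu(f,X)\le\nu(X)\,\Cov_\nu(f,N).
\]
\end{lemma}

\begin{lemma}\label{lem:riemann}
If $F$ is one of $\1_{A_n}$, $X$, $N$, $X\1_{A_n}$, $N\1_{A_n}$, then $\nu(F)\to\mu^z_L(F)$ as $m\to\infty$.
\end{lemma}

Taking $f=\1_{A_n}$ and letting $m\to\infty$, the two lemmas give
\[
\widehat\mu^z_L(A_n)-\theta_{n,L}(z)=\frac{\Cov_{\mu^z_L}(\1_{A_n},X)}{\chi_L(z)}\le\Cov_{\mu^z_L}(\1_{A_n},N)=z\,\theta_{n,L}'(z).
\]
The last equality comes from differentiating the weight $z^N$ in the definition of $\mu^z_L$. This proves Proposition \ref{prop:key}. Lemma \ref{lem:riemann} is a convergence of Riemann sums, checked in the annex.

\begin{proof}[Proof of Lemma \ref{lem:cov}]
We explore one cluster, and then replace the random variables that produced it by fresh ones, one at a time, as in \cite{OSSS,DRT}. Write $\1_y$ for the indicator of $\{y\in\omega\}$.

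\medskip\noindent\emph{Sampling.}
Given an enumeration $y_1,\dots,y_M$ of $V$ and numbers $u_1,\dots,u_M\in[0,1]$, build a configuration by visiting the sites in order. Occupy $y_s$ if and only if $u_s$ is at most the $\nu$-probability that $y_s$ is occupied, given the states already assigned to $y_1,\dots,y_{s-1}$.

The enumeration may be random. Suppose that, for some filtration $(\mathcal H_s)$, each $y_s$ is $\mathcal H_{s-1}$-measurable, and each $u_s$ is $\mathcal H_s$-measurable, uniform and independent of $\mathcal H_{s-1}$. Backward induction on $s$ then shows that
\begin{equation}\label{eq:sample}
\text{given $\mathcal H_s$, the output has law $\nu$ conditioned on the states of $y_1,\dots,y_s$.}
\end{equation}

\medskip\noindent\emph{Exploration.}
Fix $x\in\T$. Let $U_1,\dots,U_M,U'_1,\dots,U'_M$ be independent uniform variables on $[0,1]$, and put $\F_t=\sigma(U_s:s\le t)$ and $\F'_t=\sigma(U_s,U'_s:s\le t)$. Sample $\omega^0$ from $U_1,\dots,U_M$, choosing the enumeration along the way. As long as some unvisited site is within distance $2r$ of $x$ or of a site already found occupied, visit the first such site in a fixed order of $V$. Let $\tau$ be the number of these steps. Afterwards visit the remaining sites in the fixed order.

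Then $y_t$ is $\F_{t-1}$-measurable, $\tau$ is a stopping time for $(\F_t)$, the set $K_x(\omega^0)$ is known at time $\tau$, and
\[
\{y_1,\dots,y_\tau\}=V\cap K_x(\omega^0).
\]

For $1\le t\le M$, sample $\omega^t$ with this same enumeration, from the variables
\[
U'_1,\dots,U'_t,\ U_{t+1},\dots,U_M .
\]
For every $t\geq 0$, property \eqref{eq:sample} holds for $\omega^t$ with $\mathcal H_s=\F'_s$, and also with $\mathcal H_s=\F'_s\vee\F_t$. The second choice, at $s=0$, shows that
\begin{equation}\label{eq:indep}
\omega^t\text{ has law $\nu$ and is independent of }\F_t .
\end{equation}

\medskip\noindent\emph{One replacement.}
Let $\Delta_t=\big(f(\omega^{t-1})-f(\omega^t)\big)^+$. Condition on $\F'_{t-1}$. This fixes the site $y=y_t$, the set $S=\{y_1,\dots,y_{t-1}\}$, and the common restriction $\xi$ of $\omega^{t-1}$ and $\omega^t$ to $S$. Put $\rho=\nu(\,\cdot\mid\omega_S=\xi)$ and $q=\rho(y\in\omega)$.

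After step $t$ the two samplings visit the same sites with the same variables. So, by Proposition \ref{prop:FKG}, an inclusion between them at step $t$ persists to the end. Thus $\omega^{t-1}\supset\omega^t$ on the event $\{U_t\le q<U'_t\}$, and $\omega^{t-1}\subset\omega^t$ off this event. By \eqref{eq:sample} at $s=t$,
\[
\E[\Delta_t\mid\F'_{t-1}]
=q(1-q)\big(\rho(f\mid y\in\omega)-\rho(f\mid y\notin\omega)\big)
=\Cov_\rho(f,\1_y).
\]
Given only $\F_{t-1}$, the site $y$ and the set $S$ are still fixed, and by \eqref{eq:indep} $\xi$ has the law of $\omega_S$ under $\nu$. Averaging over $\xi$ gives
\begin{equation}\label{eq:step}
\E[\Delta_t\mid\F_{t-1}]
=\Cov_\nu(f,\1_y)-\Cov_\nu\big(\nu(f\mid\omega_S),\nu(\1_y\mid\omega_S)\big)
\le\Cov_\nu(f,\1_y).
\end{equation}
Indeed, by Proposition \ref{prop:FKG} the two conditional expectations are increasing, and hence have non-negative covariance.

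\medskip\noindent\emph{Summation.}
Let $g_x=\1_{\{0\in K_x\}}$. The variable $g_x(\omega^0)\1_{\{\tau=t\}}$ is $\F_t$-measurable, so \eqref{eq:indep} gives $\E[g_x(\omega^0)f(\omega^\tau)]=\nu(g_x)\nu(f)$. Since $\{t\le\tau\}\in\F_{t-1}$, we deduce from \eqref{eq:step} that
\begin{align*}
\Cov_\nu(f,g_x)
&=\E\big[g_x(\omega^0)\big(f(\omega^0)-f(\omega^\tau)\big)\big]\\
&\le\sum_{t=1}^M\E\big[\1_{\{t\le\tau\}}\Delta_t\big]
\le\sum_{y\in V}\nu(y\in K_x)\,\Cov_\nu(f,\1_y).
\end{align*}
Now integrate over $x\in\T$. By \eqref{eq:sym} and translation invariance,
\[
\int_\T g_x\,dx=X
\qquad\text{and}\qquad
\int_\T\nu(y\in K_x)\,dx=\nu(|K_y|)=\nu(X)\quad\text{for all }y\in V.
\]
As $\sum_{y\in V}\1_y=N$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

Let $z<z_c(\beta,1)$ and $P,P'\in\G_{z,\beta}$. Let $\omega$ have law $P$, and write $\Lambda=\Lambda_L$. We split $\omega$ into three parts. The first is $\xi=\omega_{\Lambda^c}$. The second, $\zeta$, consists of the points of $\omega_\Lambda$ whose component in $B_1(\omega)$ contains a point of $\xi$. The third is the remainder $\eta$.

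We claim that, given $\xi$ and $\zeta$, the law of $\eta$ is $\Spec^z_{S,\emptyset}$, where $S=\Lambda\setminus B_2(\xi\cup\zeta)$. Indeed, for fixed $\xi$, the pair $(\zeta,\eta)$ is the only splitting of $\omega_\Lambda$ such that every component of $B_1(\xi\cup\zeta)$ meets $\xi$ and $\eta\subset S$. For this splitting the Gibbs weight factorises as
\[
z^{N(\zeta)}e^{-\beta|B_1(\zeta)\setminus B_1(\xi)|}\cdot z^{N(\eta)}e^{-\beta|B_1(\eta)|}.
\]
The claim now follows from the identity
\[
\int\sum_{\zeta\subset\omega}G(\zeta,\omega\setminus\zeta)\,\pi_\Lambda(d\omega)
=e^{|\Lambda|}\iint G(\zeta,\eta)\,\pi_\Lambda(d\zeta)\,\pi_\Lambda(d\eta),
\]
which holds for measurable $G\ge0$ by expanding both sides in the number of points.

Let $W$ be a bounded Borel set and take $L$ so large that $W\subset\Lambda$. By \eqref{eq:poisson}, $\Spec^z_{S,\emptyset}\preceq P'_S$ for every value of $S$. Hence
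\[
P(\omega\cap W\ne\emptyset)\le P'(\omega\cap W\ne\emptyset)+P(\zeta\cap W\ne\emptyset).
\]
The last term tends to $0$ as $L\to\infty$, because the finitely many components of $B_1(\omega)$ that meet $W$ are almost surely bounded. Exchanging $P$ and $P'$, we see that they have the same void probabilities. These determine the law of a simple point process \cite[Chapter 6]{LP}, so $P=P'$.

The case $0<\beta<z_c(z,1)$ follows by duality. For $\beta=0$, the only Gibbs measure is $\pi^z$. \qed

\section{Annex}\label{sec:annex}

\subsection{Proof of Lemma \ref{lem:compare}}

Suppose that $A$ depends only on $\omega_{\Lambda_k}$. For $L>k$, put
\[
F(\omega)=\frac1{|\Lambda_{L-k}|}\int_{\Lambda_{L-k}}\1_A(\omega-x)\,dx .
\]
Apply \eqref{eq:sandwich} to the events $\{\omega-x\in A\}$, for the translate of $P$ by $x$ and for the invariant measure $\mu^z_L$, and average over $x$. This shows that $P(A)$ and $\mu^z_L(A)$ both lie between $\mu^z_{L,\free}(F)$ and $\mu^z_{L,\wired}(F)$. The same holds at $z'$ with $P'$. So it suffices to prove that $\limsup_L\delta_L\le0$, where
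\[
\delta_L=\mu^z_{L,\wired}(F)-\mu^{z'}_{L,\free}(F).
\]

Adding a point raises $F$ by at most $a_L=|\Lambda_k|/|\Lambda_{L-k}|$, so both $F$ and $a_LN-F$ are increasing. Therefore, for $s\in[z,z']$,
\[
\delta_L\le\mu^s_{L,\wired}(F)-\mu^s_{L,\free}(F)
\le a_L\big(\mu^s_{L,\wired}(N)-\mu^s_{L,\free}(N)\big)
=a_L\,s\,\frac{d}{ds}\log\frac{Z^s_{L,\wired}}{Z^s_{L,\free}} .
\]
Since $0\le H_\free-H_\wired\le|\Lambda_{L+1}\setminus\Lambda_{L-1}|$, the logarithm lies between $0$ and $\beta|\Lambda_{L+1}\setminus\Lambda_{L-1}|$. Dividing by $s$ and integrating over $[z,z']$ gives
\[
\delta_L\log(z'/z)\le a_L\,\beta\,|\Lambda_{L+1}\setminus\Lambda_{L-1}|.
\]
The right-hand side is $O(1/L)$. \qed

\subsection{Proof of Lemma \ref{lem:riemann}}

Let $F$ be one of the five functions, or the constant $1$. For each $j$, the map $(x_1,\dots,x_j)\mapsto(Fe^{-\beta H_\per})(\{x_1,\dots,x_j\})$ on $\Lambda_L^j$ is bounded by $C(1+j)$, with $C$ independent of $j$. It is continuous except possibly where two points coincide, where two of $0,x_1,\dots,x_j$ are at distance exactly $2r$ (Euclidean or on the torus), or where some $x_i$ is at distance exactly $r$ from $0$ or from $\partial\Lambda_n$. These exceptions form a null set, so the map is Riemann integrable. Now
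\[
\sum_{\omega\subset V}(z\varepsilon^d)^{N(\omega)}(Fe^{-\beta H_\per})(\omega)
=\sum_{j\ge0}\frac{z^j}{j!}\ \varepsilon^{dj}\sum_{\substack{x_1,\dots,x_j\in V\\ \text{distinct}}}(Fe^{-\beta H_\per})(\{x_1,\dots,x_j\}).
\]
For each $j$, the Riemann sum converges to the integral over $\Lambda_L^j$, since the omitted tuples form a vanishing fraction of $V^j$. The $j$-th term is at most $C(1+j)(z|\Lambda_L|)^j/j!$. By dominated convergence, the series tends to
\[
e^{|\Lambda_L|}\int z^NFe^{-\beta H_\per}\,d\pi_{\Lambda_L}.
\]
Dividing by the same limit for $F=1$ gives the lemma. \qed

\end{document}
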